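\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{{\cal O}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large\bf The Ricci flow of asymptotically hyperbolic mass\\
at every rate of decay}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

\noindent We study the mass of an asymptotically hyperbolic end of
dimension $n$ under the normalized Ricci flow. Balehowsky and Woolgar
showed that it decays as $e^{-(n-2)t}$ if the metric is smoothly
conformally compactifiable and first differs from the model at order
$n$. We prove this law for the whole energy-momentum vector, assuming
only decay faster than order $n/2$ in mean square. This covers the
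Chru\'sciel-Herzlich class and is sharp in a fixed chart. We then treat
every positive rate of decay. A chart obeying the Chru\'sciel-Herzlich
conditions exists if and only if the weighted scalar curvature deficit
is integrable initially and at one later time, and the same law then
holds. When $R\ge -n(n-1)$, finiteness of the mass also propagates
backward in time. Finally, we find the evolution of the mass aspect and
extend the law to continuous initial metrics.

\section{Introduction}

\noindent The ADM mass of an asymptotically flat manifold does not
change under Ricci flow \cite{DM,OW}. This is known for the whole range
of decay rates in which that mass is defined \cite{YuLi}. For
asymptotically hyperbolic metrics the appropriate flow is
\begin{equation}
\frac{\partial g}{\partial t}=-2E\ ,\qquad E:={\rm Ric}+(n-1)g\ ,
\label{flow}
\end{equation}
which preserves smooth conformal compactifiability \cite{Bahuaud}.
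Balehowsky and Woolgar \cite[Theorem 1.1]{BW} proved that Wang's mass
\cite{Wang} obeys $m(t)=m(0)e^{-(n-2)t}$ along it. They assume a smooth
compactification, with spherical or flat boundary, whose expansion first
departs from the model at order $n$. Their proof follows the
coefficients of this expansion one at a time.

The mass is defined much more widely. Let $b$ be a reference metric on
an end $\Omega=[r_0,\infty)\times N$, where $N$ is any closed Einstein
manifold (Definition 2.1), and let $D$ be its connection. Put
\[
v:=g-b\ ,\qquad Q:=|v|^2+|Dv|^2\ ,\qquad S:=R+n(n-1)\ .
\]
Chru\'sciel and Herzlich \cite{CH} define a mass $m_V$ for each static
potential $V$ whenever $g$ is uniformly equivalent to $b$ and
\begin{equation}
\int_\Omega e^r\left(Q+|S|\right)d\mu_b<\infty\ . \label{CH}
\end{equation}
We call such a $g$ a {\it CH metric}. For $N=S^{n-1}$ the $m_V$ form the
energy-momentum vector. A CH metric need have no expansion at all.

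Later work on the flow has shown that other expansions are preserved
\cite{BMW}. The mass and the mass aspect have been defined for weakly
regular metrics by Gicquaud and Sakovich \cite{GS}. Yuqiao Li
\cite{YqLi}, following Burkhardt-Guim \cite{BG}, has used the
Ricci-DeTurck flow to define the energy of continuous metrics with decay
rate $\tau>119n/128$ and a weak lower bound on scalar curvature. To our
knowledge, the evolution law itself has been proved only in the class of
\cite{BW}.

Call $g$ {\it admissible} if it is uniformly equivalent to $b$ and
\begin{equation}
\lim_{\rho\to\infty}\int_{A_\rho}e^rQ\,d\mu_b=0\ ,\qquad
A_\rho:=[\rho,\rho+2]\times N\ . \label{adm}
\end{equation}
CH metrics are admissible, and so are metrics with
$|v|+|Dv|=o(e^{-nr/2})$. By a {\it solution} we mean a smooth solution
of (\ref{flow}) on $\Omega\times[0,T]$ with
$\int_0^T\sup_\Omega|E|_g\,dt<\infty$. Bounded Ricci curvature is
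enough, and nothing is assumed away from the end.

\head{Theorem 1.1.} {\sl Let $n\ge2$, and let $g(t)$ be a solution with
$g(0)$ admissible. Then every $g(t)$ is admissible. If $V$ is a
potential and $m_V(0)$ exists, then $m_V(t)$ exists and
\begin{equation}
m_V(t)=m_V(0)\,e^{-(n-2)t}\ . \label{law}
\end{equation}
If $g(0)$ is a CH metric, then so is every $g(t)$, and (\ref{law}) holds
for all $V$.}
\bigskip

Condition (\ref{adm}) is sharp (Proposition 1.6), but it depends on the
chart. One would prefer a statement for every rate of decay, with a
hypothesis on curvature only. Call a diffeomorphism between
neighbourhoods of infinity an {\it asymptotic identity} if it has the
form $\psi(x)=\exp^b_x\xi(x)$ with $|\xi|+|D\xi|=\cO(e^{-\delta r})$ for
some $\delta>0$.

\head{Theorem 1.2.} {\sl Let $n\ge3$, and let $g(t)$ be a solution such
that
\begin{equation}
|v|+|Dv|+|D^2v|\le Ce^{-\tau r}\quad\text{on }\Omega\times[0,T]
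\label{slow}
\end{equation}
for some $\tau>0$. The following are equivalent.
\begin{itemize}
\item[(a)] $e^rS$ is integrable at $t=0$ and at one time $t_1\in(0,T]$.
\item[(b)] $\psi^*g(0)$ is a CH metric for some asymptotic identity
$\psi$.
\item[(c)] There is one asymptotic identity $\psi$ such that
$\psi^*g(t)$ is a CH metric for all $t\in[0,T]$.
\end{itemize}
In that case the masses $m_V[\psi^*g(t)]$ do not depend on $\psi$ and
obey (\ref{law}).}

\head{Corollary 1.3 (No Massive Breathers).} {\sl Let $g(t)$ be as in
Theorem 1.2, with $e^rS(0)$ integrable. If $g(T)=\varphi^*g(0)$ for an
asymptotic identity $\varphi$, then (c) holds and all the masses
vanish.}

\head{Proof.} Condition (a) holds with $t_1=T$. Since
$\psi^*g(T)=(\varphi\circ\psi)^*g(0)$, independence of $\psi$ gives
$m_V(T)=m_V(0)$. Now use (\ref{law}). \qed
\bigskip

Under the hypothesis $S\ge0$ of the positive mass theorem, no asymptotic
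condition on the initial metric is needed. For a complete flow of
bounded curvature, it suffices to have $S\ge0$ everywhere at $t=0$.
Below, $V_0$ is the potential that defines the energy.

\head{Theorem 1.4.} {\sl Let $g(t)$ be a solution with $S\ge0$. Suppose
that, for one $t_0\in[0,T]$, $g(t_0)$ is admissible and $m_{V_0}(t_0)$
exists. Then the same is true at all times in $[0,T]$. Each $m_V$ that
exists at one time exists at all times and obeys (\ref{law}). If
$g(t_0)$ is a CH metric, so is every $g(t)$.}
\bigskip

Balehowsky and Woolgar also showed that their mass aspect decays
pointwise at the rate $e^{-(n-2)t}$. For admissible metrics, the mass
aspect $\sigma$ and the boundary value $\varsigma$ of the rescaled $S$
are distributions on $N$ (Definition 2.3), and a new term appears.

\head{Theorem 1.5.} {\sl Let $n\ge3$, and let $g(t)$ be a solution with
$g(0)$ admissible. If $\sigma$ and $\varsigma$ exist at $t=0$, then they
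exist for all $t$, and
\[
\sigma(t)=e^{-(n-2)t}\big(\sigma(0)-4t\,\varsigma(0)\big)\ ,\qquad
\varsigma(t)=e^{-(n-2)t}\varsigma(0)\ .
\]}

\noindent For CH metrics $\varsigma=0$. Proposition 4.3 gives a version
of Theorem 1.5 for arbitrary conformal infinity. Our last statement
shows that the first two theorems are sharp.

\head{Proposition 1.6.} {\sl Let $n\ge3$.
\begin{itemize}
\item[(i)] Theorems 1.1 and 1.4 fail if the integrals in (\ref{adm}) are
only assumed to be bounded.
\item[(ii)] For each $\tau\in(0,n/2]$ there is a solution obeying
(\ref{slow}) such that $S(0)=0$, while $e^rS(t)$ is not integrable for
any $t>0$.
\end{itemize}}

Section 2 contains the definitions. In section 3 we derive energy
estimates that run both forward and backward in time. Section 4 proves
Theorems 1.1, 1.4 and 1.5, section 5 proves Theorem 1.2, and section 6
proves Proposition 1.6. Appendix A compares our mass aspect with Wang's.
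Appendix B proves (\ref{law}) for the Ricci-DeTurck flow of continuous
metrics, again at the threshold $n/2$.

Norms, traces, $\dv$ and $\Delta=D^iD_i$ refer to $b$ unless we say
otherwise. We write $\nabla$ for the connection of $g$, a prime for
$\partial/\partial r$, and $D*q$ for a linear combination of contractions
of $Dq$. The curvature of $b$ acts on symmetric tensors by
$(\mathring Ru)_{ij}=R_{ipjq}u^{pq}$, with $\mathring Rb={\rm Ric}[b]$.
We increase $r_0$ whenever convenient.

\section{Asymptotically hyperbolic ends}

\noindent{\bf Definition 2.1.} Let $(N,h)$ be a closed $(n-1)$-manifold
with ${\rm Ric}[h]=(n-2)kh$. The {\it reference metric} on
$\Omega=[r_0,\infty)\times N$, $r_0\ge1$, is
\[
b=dr^2+f(r)^2h\ ,\qquad f=\sinh r,\ e^r,\ \cosh r\quad\text{for }
k=1,\ 0,\ -1\ .
\]
The {\it potentials} are $V_0=f'$ and, when $k=1$ and $N$ is the unit
sphere in ${\mathbb R}^n$, also $V_i=y^i\sinh r$, $1\le i\le n$.
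\bigskip

Then $E[b]=0$. The sectional curvatures of $b$ tend to $-1$, and equal
$-1$ on planes containing $\partial_r$. We put $\beta:=f'/f$, which
tends to $1$. Each potential obeys $D^2V=Vb$ and $V'=\lambda(r)V$, where
$\lambda$ is $\beta$ or $1/\beta$.

Let $G:=E-\frac12Sg$. Denote the linearizations of $E$, $S$, $G$ at $b$
by ${\cal E}$, $L$, ${\cal G}$. Thus
\[
Lv=\tr{\cal E}v=\dv\dv v-\Delta\tr v+(n-1)\tr v\ ,\qquad
{\cal G}v={\cal E}v-\tfrac12(Lv)b\ ,
\]
and $L^*V=0$ for each potential. With $\Gamma:=\nabla-D$ we have
$E_{jk}=D_i\Gamma^i_{jk}-D_j\Gamma^i_{ik}+\cO(|\Gamma|^2)+(n-1)v_{jk}$.
So, for $g$ uniformly equivalent to $b$, the product rule shows that
\begin{equation}
E-{\cal E}v\ ,\quad S-Lv\ ,\quad G-{\cal G}v\quad
\text{all have the form}\quad D*\cO(Q)+\cO(Q)\ . \label{quad}
\end{equation}
Let $W^k:=g^{ij}\Gamma^k_{ij}$. DeTurck's identity (see \cite{Shi})
gives
\begin{equation}
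-2E+\pounds_Wg=D_p(g^{pq}D_qv)+2\mathring Rv+\cO(Q)\ . \label{DT}
\end{equation}
Its linearization is $-2{\cal E}v+\pounds_Yb=Pv$, where
$P:=\Delta+2\mathring R$ and $Y=\dv v-\frac12d\tr v$. Diffeomorphism
invariance and the contracted Bianchi identity then yield, for all $v$
and all vector fields $\xi$,
\begin{equation}
{\cal E}(\pounds_\xi b)=0\ ,\qquad \dv{\cal G}v=0\ ,\qquad
-2{\cal E}({\cal E}v)=P{\cal E}v\ . \label{lin}
\end{equation}
The trace of the last identity is
\begin{equation}
L(-2{\cal E}v)=(\Delta-2(n-1))Lv\ . \label{linS}
\end{equation}

\head{Definition 2.2.} Let $z$ be a distribution on $\Omega$, where
functions are paired using $dr\,d\mu_h$. We write
$\Lim z=z_\infty\in{\cal D}'(N)$ if
\[
\lim_{\rho\to\infty}\langle z,\phi(r-\rho,y)\rangle
=\Big\langle z_\infty,\int\phi\,dr\Big\rangle
\quad\text{for all }\phi\in C_c^\infty({\mathbb R}\times N)\ .
\]
We use the same notation for distributions of $r$ alone. An ordinary
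finite limit is a limit in this sense.

\head{Definition 2.3.} Let
${\mathbb U}:=V(\dv v-d\tr v)+(\tr v)\,dV-v(DV,\cdot)$, and let
$\fm_V[v](r)$ be the $b$-flux of ${\mathbb U}$ through $\{r\}\times N$.
When the limits exist, the {\it mass} $m_V$, the {\it mass aspect}
$\sigma$ (for $n\ge3$), and $\varsigma$ are
\[
m_V:=\Lim\fm_V[v]\ ,\qquad
\sigma:=-\tfrac{2}{n-2}\Lim f^nG(\partial_r,\partial_r)\ ,\qquad
\varsigma:=\Lim f^nS\ .
\]

For the use of $G$ to compute mass, see \cite{Herzlich,GS}. If $g$ is
admissible, (\ref{quad}) allows us to replace $G$ and $S$ here by
${\cal G}v$ and $Lv$.

For any function $V$ we have
$\dv{\mathbb U}=VLv-\langle L^*V,v\rangle$. Let $V$ be a potential,
$\phi(r)$ a test function, and $\chi(r):=\int_{-\infty}^r\phi$. Then
\begin{equation}
\fm_V[v]'=\int_{\{r\}\times N}VLv\ ,\qquad
\langle\fm_V[v],\phi\rangle=-\int\langle v,L^*(\chi V)\rangle\,d\mu_b\ .
\label{weak}
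\end{equation}
To see the second formula, note that $L^*(\chi V)$ is a combination of
$\phi$ and $\phi'$. We may therefore assume that $v$ has compact
support, and then both sides equal $-\int\chi VLv\,d\mu_b$. The
coefficients of $\phi$ and $\phi'$ are $\cO(e^r)$ with all derivatives.
This formula defines $\fm_V[v]$ for any distribution $v$, and it shows
that $\fm_V[\pounds_\xi b]=0$.

For a CH metric every $m_V$ exists. Indeed, apply (\ref{weak}) to
$\phi_1(r-\rho_1)-\phi_2(r-\rho_2)$, where $\int\phi_1=\int\phi_2$. Then
$\chi$ has compact support, and $\int\chi VLv\,d\mu_b\to0$ as
$\rho_1,\rho_2\to\infty$ by (\ref{quad}) and (\ref{CH}). The integrand
used in \cite{CH} differs from ${\mathbb U}$ by $\cO(e^rQ)$, so $m_V$ is
the Chru\'sciel-Herzlich mass.

\section{Energy estimates}

\noindent We work with (\ref{flow}) in a fixed chart. Kotschwar
\cite{K1,K2} showed, in his proofs of uniqueness, that the Bianchi
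identity can compensate for the lack of parabolicity if $W$ is included
in the energy. We use a variant of his energies whose dissipation is
exactly a multiple of $|E|^2$. This is what will let us reverse the
estimate.

In this section $g(t)$ is a solution that is uniformly equivalent to $b$
at one time, and hence uniformly on $[0,T]$.

\head{Lemma 3.1.} {\sl There are a function $F$ and a vector field $J$,
with $C^{-1}Q\le F\le CQ$ and $|J|\le C|E|F^{1/2}$, such that}
\[
\big|\partial_tF+8|E|_g^2-\dv_gJ\big|\le C|E|\big(F+F^{1/2}\big)\ .
\]

\noindent{\bf Proof.} In this proof we contract with $g$. Put
\[
\Theta_{kij}=D_kg_{ij}\ ,\qquad Z_j=g^{pq}\Theta_{jpq}\ ,\qquad
\text{so that}\quad W_j=g^{pq}\Theta_{pqj}-\tfrac12Z_j\ .
\]
Define
\[
F:=|\Theta|^2-2\langle Z,W\rangle+2n|W|^2+|v|_b^2\ .
\]
Since $|Z|^2\le n|\Theta|^2$, we have $F\ge\frac12|\Theta|^2+|v|_b^2$.
Using $\dv_gE=\frac12dS$ we find, up to errors $\cO(|E||\Theta|)$,
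\[
\partial_t\Theta=-2\nabla E\ ,\qquad \partial_tZ=-2dS\ ,\qquad
\partial_tW=0\ .
\]
By (\ref{DT}),
$\nabla^k\Theta_{kij}=-2E_{ij}+\nabla_iW_j+\nabla_jW_i+\cO(F+F^{1/2})$.
Hence, up to errors allowed by the lemma,
\begin{align*}
\partial_t|\Theta|^2
&=-4\nabla^k(\Theta_{kij}E^{ij})-8|E|^2+8E^{ij}\nabla_iW_j\\
&=\nabla^kJ_k-8|E|^2-4\langle dS,W\rangle\ ,
\end{align*}
where $J_k:=-4\Theta_{kij}E^{ij}+8E_{kj}W^j$. The time derivative of
$-2\langle Z,W\rangle$ cancels the last term. The other two terms of $F$
contribute only errors. \qed
\bigskip

Set
\[
w_\rho:=e^r\operatorname{sech}\big((n+1)(r-\rho)\big)\ ,\qquad
\|u\|_\rho:=\int_\Omega w_\rho|u|\,d\mu_b\ .
\]
Then $\|u\|_\rho\to0$ if and only if $\int_{A_\rho}e^r|u|\,d\mu_b\to0$.
Also, $e^ru$ is integrable if and only if
$\sum_{\rho\in{\mathbb N}}\|u\|_\rho<\infty$. Let $S_-:=\max(-S,0)$.

\head{Proposition 3.2.} {\sl With $C$ independent of $\rho\ge0$ and
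$t\in[0,T]$,}
\begin{align}
\|Q(t)\|_\rho&\le C\big(\|Q(0)\|_\rho+e^{-\rho}\big)\ , \label{fwdQ}\\
\|S(t)\|_\rho&\le C\big(\|Q(0)\|_\rho+\|S(0)\|_\rho+e^{-\rho}\big)\ ,
\label{fwdS}\\
\|Q(t)\|_\rho+\|S(t)\|_\rho&\le C\Big(\|Q(T)\|_\rho+\|S(T)\|_\rho
+\sup_{[0,T]}\|S_-\|_\rho+e^{-\rho}\Big)\ . \label{bwd}
\end{align}

\noindent{\bf Proof.} Let $\eta(r)\in[0,1]$ be supported in
$(r_0,r_*+1)$ and equal to $1$ on $[r_0+1,r_*]$, with $\eta'$ and
$\eta''$ bounded independently of $r_*$. Let $\iota$ be the indicator
function of the two transition regions, and put $\omega:=\eta^2w_\rho$.
If $r_*$ is large enough, depending on $\rho$, then
$\int\iota w_\rho\,d\mu_b\le Ce^{-\rho}$. Moreover
\begin{equation}
|d\omega|\le C(\omega+\eta\iota w_\rho)\ ,\qquad
|\Delta_g\omega|\le C\big(\omega+\iota w_\rho+F^{1/2}|d\omega|\big)\ .
\label{cut}
\end{equation}
We prove the estimates with the weight $\omega$ on the left and then let
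$r_*\to\infty$. The compact region $r\le r_0+1$ contributes only
$\cO(e^{-\rho})$.

Integrals in this proof are taken with $d\mu_g$, for which
$\partial_td\mu_g=-S\,d\mu_g$. Put
\[
{\cal F}=\int\omega F\ ,\qquad {\cal I}=\int\omega|E|_g^2\ ,\qquad
{\cal A}=\int\omega|S|\ ,\qquad K(t)=1+\sup_\Omega|E|_g\ .
\]
Then $K$ is integrable on $[0,T]$. For any $\epsilon>0$,
\[
\omega|E|F^{1/2}\le\epsilon\omega|E|_g^2+C_\epsilon\omega F\ ,\qquad
\eta\iota w_\rho|E|F^{1/2}\le CK(\omega F+\iota w_\rho)\ .
\]
So Lemma 3.1 and (\ref{cut}) give
\begin{align}
\big|\dot{\cal F}+8{\cal I}\big|&\le{\cal I}+CK({\cal F}+e^{-\rho})\ ,
\label{e1}\\
\int|S|\big(|\Delta_g\omega|+2(n-1)\omega+\omega|S|\big)
&\le{\cal I}+CK({\cal F}+{\cal A}+e^{-\rho})\ . \label{e2}
\end{align}
By (\ref{e1}) and Gronwall's inequality,
${\cal F}(t)+\int_0^T{\cal I}\,dt\le C({\cal F}(0)+e^{-\rho})$. This
proves (\ref{fwdQ}).

The scalar curvature evolves by
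\begin{equation}
\partial_tS=\Delta_gS+2|E|_g^2-2(n-1)S\ . \label{Sev}
\end{equation}
Thus $\partial_t|S|\le\Delta_g|S|+2|E|_g^2$ weakly, and (\ref{e2}) gives
$\dot{\cal A}\le3{\cal I}+CK({\cal F}+{\cal A}+e^{-\rho})$. This proves
(\ref{fwdS}).

Equations (\ref{Sev}) and (\ref{e2}) also give
\[
\frac{d}{dt}\int\omega S\ge{\cal I}-CK({\cal F}+{\cal A}+e^{-\rho})\ .
\]
Let ${\cal N}:=\sup_t\int\omega S_-$ and
$y:={\cal F}+9\big(\int\omega S+2{\cal N}\big)+e^{-\rho}$. Then
$y\ge{\cal F}+9{\cal A}+e^{-\rho}$. By (\ref{e1}) the terms in
${\cal I}$ cancel in the lower bound for $\dot y$, leaving
$\dot y\ge-CKy$. Hence $y(t)\le Cy(T)$, which proves (\ref{bwd}). \qed

\section{Ricci flow and mass}

\noindent Call a time-dependent tensor {\it negligible} if it is a
finite sum of terms $Bq$, where $\int_0^T\|q\|_\rho\,dt\to0$ as
$\rho\to\infty$, and $B$ is a linear differential operator on $\Omega$
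whose coefficients are bounded with all $D$-derivatives. We write
$\equiv$ for equality up to negligible terms. If $g(0)$ is admissible,
then (\ref{quad}) and (\ref{fwdQ}) give
\begin{equation}
\partial_tv=-2{\cal E}v+\pounds_Yb+\Xi\ ,\qquad \Xi\equiv0\ ,
\label{linflow}
\end{equation}
with $Y=0$. We allow any vector field $Y$ for the sake of Appendix B.

\head{Proposition 4.1.} {\sl Assume (\ref{linflow}). Put
$\fm=\fm_V[v]$, $s=Lv$, $u=f^2({\cal G}v)(\partial_r,\partial_r)$, and
$a=(n-1)\beta+2\lambda$. Then}
\begin{align}
\partial_t\fm&=\fm''-a\fm'-(n-2)\fm+\fm_V[\Xi]\ , \label{meq}\\
\partial_ts-\Delta s&\equiv-2(n-1)s\ , \label{seq}\\
f^{-2}(\partial_tu-\Delta u)&\equiv(n-2)(1+\beta^2)s\ . \label{ueq}
\end{align}

\noindent{\bf Proof.} The term $\pounds_Yb$ contributes to none of these
equations. To compute $\fm_V[-2{\cal E}v]$ against a test function
$\phi=\chi'$, we may take $v$ to have compact support. By (\ref{weak}),
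(\ref{linS}) and $\Delta V=nV$,
\begin{align*}
\langle\fm_V[-2{\cal E}v],\phi\rangle
&=-\int s\,(\Delta-2(n-1))(\chi V)\,d\mu_b\\
&=-\int\big(\phi'+a\phi-(n-2)\chi\big)Vs\,d\mu_b\\
&=\langle\fm''-a\fm'-(n-2)\fm,\phi\rangle\ .
\end{align*}
This proves (\ref{meq}). Equation (\ref{seq}) follows from (\ref{linS}).

Let $\gamma={\cal G}v$, so that $\tr\gamma=-\frac{n-2}{2}s$. By
(\ref{lin}) and (\ref{seq}),
\[
\partial_t\gamma\equiv\Delta\gamma+2\mathring R{\cal E}v+(n-1)sb\ .
\]
Let $X=f\partial_r$, so that $u=\gamma(X,X)$, $DX=f'\,{\rm id}$ and
$\Delta X=X$. The radial curvatures are $-1$, so
\[
(\mathring R{\cal E}v)(X,X)=({\cal E}v)(X,X)-f^2s=u-\tfrac12f^2s\ .
\]
In $\Delta u$ the cross term is $4f'(\dv\gamma)(X)$, which vanishes.
Therefore
\[
\Delta u=(\Delta\gamma)(X,X)-(n-2)f'^2s+2u\ .
\]
The last three displays give (\ref{ueq}). \qed
\bigskip

We now pass to the limit at infinity by letting the test function solve
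the adjoint equation. Burkhardt-Guim \cite{BG} used evolving test
functions in this way for the ADM mass. In the next lemma, $C^\ell$
norms refer to $dr^2+h$.

\head{Lemma 4.2.} {\sl Let $z(t)$, $t\in[0,T]$, be a weakly continuous
family of vector-valued distributions on $\Omega$, smooth for $t>0$,
with
\[
\partial_tz=z''+c_1z'+c_0z+f^{-2}\Delta_hz+q\ .
\]
Here the matrices $c_0(r)$, $c_1(r)$ are bounded with all derivatives,
and $c_0\to c_\infty$. Suppose that there are an integer $\ell$ and a
bounded function $\epsilon(\rho)\to0$ such that, for test functions
$\phi$ and smooth families $\phi_{t'}$ supported in $A_\rho$,
\begin{equation}
|\langle z(t),\phi\rangle|\le Ce^{n\rho}\|\phi\|_{C^\ell}\ ,\qquad
\Big|\int_0^t\langle q,\phi_{t'}\rangle\,dt'\Big|
\le\epsilon(\rho)\sup_{t'}\|\phi_{t'}\|_{C^\ell}\ . \label{hyp}
\end{equation}
If $\Lim z(0)=z_\infty$, then $\Lim z(t)=e^{tc_\infty}z_\infty$.}

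\head{Proof.} Extend $c_0$, $c_1$ and the positive function $f^{-2}$ to
${\mathbb R}$, keeping all derivatives bounded. Given a test function
$\phi$, solve
\[
\partial_t\Phi=\Phi''-(c_1^{\sf T}\Phi)'+c_0^{\sf T}\Phi
+f^{-2}\Delta_h\Phi\ ,\qquad \Phi(0)=\phi(r-\rho,y)\ ,
\]
on ${\mathbb R}\times N$, by expanding in eigenfunctions of $\Delta_h$.
We claim that for every $l$,
\begin{equation}
\|\Phi(t)\|_{C^l(A_j)}\le C_l\,e^{-(n+1)|j-\rho|}\ , \label{dual}
\end{equation}
uniformly in $j$, $\rho$ and $t\in[0,T]$.

Multiplying $\Phi$ by $e^{\pm(n+1)(r-\rho)}$ changes only the bounded
lower order coefficients. The operator $f^{-2}\Delta_h$ is nonpositive,
and $\Delta_h$ commutes with the equation. So the $L^2$ energy
inequality bounds every $e^{\pm(n+1)(r-\rho)}\Delta_h^p\Phi$. The
equation for $\partial_r^i\Delta_h^p\Phi$ has the same form, with
sources that involve powers of $\Delta_h$ and fewer than $i$ radial
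derivatives. Induction on $i$ and Sobolev embedding prove (\ref{dual}).

Fix a cutoff $\zeta(r)$ that vanishes near $r_0$ and equals $1$ for
large $r$. Test the equation for $z(t')$ against $\zeta\Phi(t-t')$,
using a partition of unity by integer translates, subordinate to the
$A_j$. The sums converge by (\ref{hyp}) and (\ref{dual}), and
\[
\big|\langle z(t),\Phi(0)\rangle-\langle z(0),\zeta\Phi(t)\rangle\big|
\le Ce^{-\rho}+C\sum_j\epsilon(j)e^{-(n+1)|j-\rho|}\longrightarrow0
\]
as $\rho\to\infty$. The translates of $z(0)-z_\infty$ tend to zero as
distributions. By the Banach-Steinhaus theorem they do so uniformly on
bounded sets of test functions. With (\ref{dual}) this gives
\[
\langle z(0),\zeta\Phi(t)\rangle
=\langle z_\infty,\bar\Phi(t)\rangle+o(1)\ ,\qquad
\bar\Phi:=\int\Phi\,dr\ .
\]
Finally, integrate the equation for $\Phi$ in $r$. By (\ref{dual}),
$\partial_t\bar\Phi=c_\infty^{\sf T}\bar\Phi+o(1)$ in $C^\infty(N)$,
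uniformly in $t$. So
$\bar\Phi(t)\to e^{tc_\infty^{\sf T}}\int\phi\,dr$. \qed
\bigskip

In our applications the first bound in (\ref{hyp}) holds because $v$ is
bounded. The second holds for $q=\fm_V[\Xi]$ by (\ref{weak}). It also
holds when $q$ is $f^n$ times a negligible function, since
$f^ndr\,d\mu_h=f\,d\mu_b$. In each case one moves all derivatives onto
the test function and uses $|D^l\phi|\le C\|\phi\|_{C^l}$.

\head{Proof of Theorem 1.1.} Admissibility is preserved by (\ref{fwdQ}).
Summing (\ref{fwdQ}) and (\ref{fwdS}) over $\rho\in{\mathbb N}$ shows
that (\ref{CH}) is preserved. Lemma 4.2, applied to (\ref{meq}) with
$c_\infty=-(n-2)$, gives (\ref{law}). \qed

\head{Proof of Theorem 1.4.} Let $\phi\ge0$ be a test function that is
positive on $[0,2]$. At time $t_0$ the mass $m_{V_0}$ exists, so
(\ref{weak}) gives
\[
\int\phi(r-\rho)V_0Lv\,d\mu_b
=-\langle\fm_{V_0}[v],\phi'(r-\rho)\rangle\longrightarrow0\ .
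\]
By (\ref{quad}) we may replace $Lv$ by $S$. Since $S\ge0$, it follows
that $\|S(t_0)\|_\rho\to0$. Apply (\ref{bwd}) on $[0,t_0]$, and
(\ref{fwdQ}), (\ref{fwdS}) on $[t_0,T]$. We find that
$\|Q(t)\|_\rho+\|S(t)\|_\rho\to0$ uniformly on $[0,T]$. If $g(t_0)$ is a
CH metric, these bounds are summable in $\rho$.

In particular $Lv\equiv0$. By (\ref{weak}), the terms $\fm''$ and
$a\fm'$ in (\ref{meq}) now also obey the second bound in (\ref{hyp}).
Integrating (\ref{meq}) in time, we obtain
$\Lim\big(e^{(n-2)t}\fm(t)-\fm(0)\big)=0$ for every potential. \qed

\head{Proof of Theorem 1.5.} Let
$z=\big(-\frac{2}{n-2}f^{n-2}u,\ f^ns\big)$, so that
$\Lim z=(\sigma,\varsigma)$. For any function $w$,
\[
f^p\Delta(f^{-p}w)=w''+(n-1-2p)\beta w'+f^{-2}\Delta_hw
+p\big((p-n+2)\beta^2-1\big)w\ .
\]
The last coefficient tends to $-(n-2)$ if $p=n-2$, and to $n$ if $p=n$.
By (\ref{seq}) and (\ref{ueq}), Lemma 4.2 applies to $z$ with
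\[
c_\infty=\begin{pmatrix}-(n-2)&-4\\0&-(n-2)\end{pmatrix}\ .
\]
Exponentiating this matrix gives the result. \qed

\head{Proposition 4.3.} {\sl Let $h$ be any metric on $N$, and let
$f=e^r$. Let $b$ be a metric on $\Omega$ with $E[b]=0$ such that
$b-(dr^2+f^2h)$ and all its covariant derivatives are $\cO(e^{-2r})$.
Then Theorem 1.5 holds for this $b$, provided that $g(0)$ obeys
(\ref{adm}) with $e^r$ replaced by $e^{\nu r}$, where
$\nu=\max(1,n-3)$.}

\head{Proof.} Identities (\ref{quad})--(\ref{linS}) and Lemma 3.1 use
only that $b$ is Einstein with bounded curvature. The proof of
(\ref{fwdQ}) works equally well with the weight
$e^{\nu r}\operatorname{sech}((n+\nu)(r-\rho))$. By the Cauchy-Schwarz
inequality, $\int_{A_\rho}e^{-r}|v|\,d\mu_b\to0$ uniformly in $t$. Thus
$e^{-2r}v\equiv0$. The warped product form of $b$ entered the proof of
Theorem 1.5 only through $X$, the radial curvatures, and the formula for
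$\Delta$. These now carry relative errors $\cO(e^{-2r})$, with all
derivatives. The resulting terms have the form $B(e^{-2r}v)$ and are
negligible. \qed

\section{Slow decay}

\noindent In this section $n\ge3$. Integrability of $e^rS$ at two times
will force $E$ to decay at some intermediate time. At that time a
harmonic chart turns the decay of $E$ into decay of the metric, as in
Bartnik's treatment of asymptotically flat ends \cite{Bartnik}. The
backward estimate then carries this decay to $t=0$.

\head{Lemma 5.1.} {\sl If (\ref{slow}) and condition (a) of Theorem 1.2
hold, then}
\[
\sum_{\rho\in{\mathbb N}}\sup_{[0,t_1]}\|S\|_\rho
+\int_0^{t_1}\!\!\int_\Omega e^r|E|^2\,d\mu_b\,dt<\infty\ .
\]

\noindent{\bf Proof.} We use the notation of the proof of Proposition
3.2 on $[0,t_1]$. Now $F$ and $S$ are bounded, so
$|\Delta_g\omega|\le C(\omega+\iota w_\rho)$. By (\ref{Sev}),
$\partial_tS_-\le\Delta_gS_-$ weakly, and therefore
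${\cal N}\le C(\|S(0)\|_\rho+e^{-\rho})$. The function
$y=\int\omega S+2{\cal N}+e^{-\rho}$ obeys $y\ge{\cal A}+e^{-\rho}$ and
$\dot y\ge2{\cal I}-Cy$. Hence
\[
\sup_{[0,t_1]}{\cal A}+\int_0^{t_1}{\cal I}\,dt\le Cy(t_1)
\le C\big(\|S(0)\|_\rho+\|S(t_1)\|_\rho+e^{-\rho}\big)\ .
\]
Let $r_*\to\infty$ and sum over $\rho$. \qed
\bigskip

On vector fields we define $P:=\Delta-(n-1)$. The spectral bound used
next is known \cite{Lee}. We include a short proof by the method of
\cite{DX}.

\head{Lemma 5.2.} {\sl Let $u$ be a smooth vector field or symmetric
$2$-tensor with $|u|+|Du|=\cO(e^{-\delta r})$, $\delta>0$. Suppose that
\[
Pu=D*q_1+q_0\ ,\qquad |q_0|+|q_1|\le C(|u|^2+|Du|^2)+p\ ,
\]
where $e^rp^2$ is integrable. Then $e^r(|u|^2+|Du|^2)$ is integrable.}

\head{Proof.} We first show that, for $w$ with compact support in
$r>r_1$,
\begin{equation}
-\int\langle Pw,w\rangle\ge\Big(\frac{(n-1)^2}{4}-o(1)\Big)\int|w|^2
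\qquad\text{as }r_1\to\infty\ . \label{gap}
\end{equation}
For vector fields this follows from
$(n-1)\int\beta|w|^2=-2\int\langle D_{\partial_r}w,w\rangle$.

For symmetric tensors, put $(dw)_{ijk}=D_iw_{jk}-D_jw_{ik}$ and
$\Lambda=\frac12|dw|^2+|\dv w|^2$. Since
$\langle\mathring Rw,w\rangle\le(1+o(1))|w|^2$, commuting derivatives
gives
\[
-\int\langle Pw,w\rangle
=\int\Lambda+(n-1)|w|^2-\langle\mathring Rw,w\rangle
\ge\int\Lambda+(n-2-o(1))|w|^2\ .
\]
The tensor $\Sigma_{ij}=\frac12|w|^2b_{ij}-w_{ik}w_j{}^k$ has divergence
$w^{ik}(dw)_{jik}-w_{jk}(\dv w)^k$. Thus
\[
|(\dv\Sigma)(\partial_r)|\le|w|\Lambda^{1/2}\ ,\qquad
\langle\Sigma,D^2r\rangle\ge\tfrac{n-3}{2}\beta|w|^2\ .
\]
Integration by parts yields
$\int\Lambda\ge\big(\frac{(n-3)^2}{4}-o(1)\big)\int|w|^2$. This proves
(\ref{gap}).

Choose $\mu$ with $\max(\frac12,\frac{n-1}{2}-\delta)<\mu<\frac{n-1}{2}$.
By (\ref{gap}) there is a $c>0$ such that, for all large $r_1$,
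\[
-\int\langle Pw,w\rangle-\mu^2\int|w|^2\ge c\|w\|_{H^1}^2\ .
\]
Multiply $u$ by a cutoff supported in $r>r_1$ and equal to $1$ far out.
The new $u$ solves an equation of the same form, with
$|q_0|+|q_1|\le Ce^{-\delta r_1}(|u|+|Du|)+\tilde p$ and
$e^r\tilde p^2$ integrable. Let
$\vartheta=\min\big(r/2,\ \rho/2-\mu(r-\rho)\big)$ and
$w=e^\vartheta u$. By the choice of $\mu$, we have $w\in H^1$ and
$|d\vartheta|\le\mu$. Testing the equation against $e^{2\vartheta}u$
gives
\[
c\|w\|_{H^1}^2\le Ce^{-\delta r_1}\|w\|_{H^1}^2
+C\|e^{r/2}\tilde p\|_{L^2}\|w\|_{H^1}\ .
\]
Fix $r_1$ so large that the first term is absorbed, and let
$\rho\to\infty$. \qed
\bigskip

Since $b$ has bounded geometry, asymptotic identities are closed under
composition and inversion near infinity. They change $e^r$, $w_\rho$ and
$d\mu_b$ by bounded factors.

\head{Lemma 5.3.} {\sl Let a single metric $g$ obey the bound
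(\ref{slow}), with $e^r|E|^2$ integrable. Then there is an asymptotic
identity $\psi$ such that $e^rQ$ is integrable for $\psi^*g$.}

\head{Proof.} Fix $0<\delta<\min(\tau,1)$ and $0<\alpha<1$. Let
$C^{l,\alpha}_\delta=e^{-\delta r}C^{l,\alpha}$ on $r\ge r_0+1$. Cut off
$v$ to obtain a tensor $\tilde v$ that vanishes for $r\le\rho$ and
equals $v$ for $r\ge\rho+1$. Then $\tilde v\to0$ in
$C^{1,\alpha}_\delta$ as $\rho\to\infty$.

Let $\xi\in C^{2,\alpha}_\delta$ vanish at $r=r_0+1$. Take the tension
field of $\exp^b\xi$, as a map from the metric $b+\tilde v$ to $b$, and
parallel transport it back to the base point. This defines a $C^1$ map
of $(\tilde v,\xi)$ near $(0,0)$ into $C^{0,\alpha}_\delta$. It vanishes
at $(0,0)$, where its derivative in $\xi$ is $P=\Delta-(n-1)$. We have
\[
(\Delta-(n-1))|\xi|\ge-|P\xi|\ ,\qquad
(\Delta-(n-1))e^{-\delta r}\le-e^{-\delta r}\ .
\]
So $P$ is an isomorphism, by the maximum principle, exhaustion, and the
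Schauder estimates. For large $\rho$, the implicit function theorem
gives a harmonic map $\exp^b\xi$, which is smooth by elliptic
regularity. Let $\psi$ be its inverse near infinity.

For the metric $\psi^*g$ we then have $W=0$ and
$|v|+|Dv|=\cO(e^{-\delta r})$. By (\ref{DT}),
$Pv=-2E+D*\cO(Q)+\cO(Q)$, and Lemma 5.2 applies. \qed

\head{Lemma 5.4.} {\sl If $g_1$ and $g_2=\psi^*g_1$ are CH metrics and
$\psi=\exp^b\xi$ is an asymptotic identity, then $m_V[g_1]=m_V[g_2]$.}

\head{Proof.} We have
\begin{equation}
v_2-\psi^*v_1=\psi^*b-b=\pounds_\xi b+\cO(|\xi|^2+|D\xi|^2)\ .
\label{change}
\end{equation}
Since $P\xi=(\dv-\frac12d\tr)\pounds_\xi b$, Lemma 5.2 shows that
$e^r(|\xi|^2+|D\xi|^2)$ is integrable. Also
\[
|\psi^*v_1-v_1|\le C(|\xi|+|D\xi|)
\int_0^1(|v_1|+|Dv_1|)\circ\exp^b(\theta\xi)\,d\theta\ .
\]
The maps $\exp^b(\theta\xi)$ are uniformly bi-Lipschitz near infinity.
By (\ref{change}) and the Cauchy-Schwarz inequality,
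$e^r(v_2-v_1-\pounds_\xi b)$ is integrable. Now (\ref{weak}) gives
$\Lim\fm_V[v_2-v_1]=0$. \qed

\head{Proof of Theorem 1.2.} Assume (a). By Lemma 5.1 there is a
$t_2\in(0,t_1)$ at which $e^r(|E|^2+|S|)$ is integrable. Lemma 5.3
provides $\psi$ such that $\psi^*g(t_2)$ is a CH metric. Apply
(\ref{bwd}) to the solution $\psi^*g(t)$ on $[0,t_2]$, and sum over
$\rho$. The terms involving $S_-$ are summable by Lemma 5.1. Hence
$\psi^*g(0)$ is a CH metric, which is (b).

By Theorem 1.1, (b) implies (c) and (\ref{law}). Clearly (c) implies
(a). Independence of $\psi$ is Lemma 5.4. \qed

\section{Sharpness}

\noindent{\bf Proof of Proposition 1.6.} (i) We use the change of chart
found in \cite{CH}. Let $g$ be the pullback of $b$ by
$r\mapsto r+\xi(r)$, with $\xi=f^{-n/2}$. This is a fixed point of
(\ref{flow}) with $S=0$ and $|v|+|Dv|=\cO(e^{-nr/2})$. We have
\[
v=\pounds_{\xi\partial_r}b+\xi'^2dr^2+(1+\beta^2)\xi^2f^2h+\cO(\xi^3)\ .
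\]
The first term has no flux. Inserting the others in (\ref{flux}) below
gives
\[
m_{V_0}=\tfrac14n(n-1)(n+8)\,{\rm vol}(N,h)\ .
\]
This is nonzero and constant in time, so (\ref{law}) fails.

(ii) On ${\mathbb R}\times T^{n-1}$, let $w(r)$ be smooth, with $w=0$
for $r\le0$ and $w=e^{-\tau r}$ for $r\ge1$. The metric
\[
g_0=\frac{dr^2}{p(r)}+e^{2r}\Big(e^{2w}d\theta_1^2+e^{-2w}d\theta_2^2
+\sum_{i=3}^{n-1}d\theta_i^2\Big)
\]
has $S=-(n-1)p'-n(n-1)(p-1)-2pw'^2$. Solve $S=0$ with $p=1$ for
$r\le0$. Then $0<p\le1$, and $p-1=\cO(re^{-2\tau r})$ with all
derivatives. The eigenvalues of $E$ in the directions $\theta_1$ and
$\theta_2$ differ by
\[
-2\Delta_{g_0}w=\big(2\tau(n-1-\tau)+o(1)\big)e^{-\tau r}\ .
\]

The metric $g_0$ is complete, and all derivatives of its curvature are
bounded. So it has a short-time flow with the same properties
\cite{Shi}. Along it, $E$ solves a homogeneous linear heat equation.
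Thus $U=\sum_{j\le2}|\nabla^jE|^2$ obeys
$\partial_tU\le\Delta_gU+CU$. Since $|\nabla r|$ and $\Delta_gr$ are
bounded, the maximum principle gives $U\le Ce^{-2\tau r}$. This implies
(\ref{slow}), and also $|\partial_tE|\le Ce^{-\tau r}$. Hence
$|E|\ge ce^{-\tau r}$ for all small $t$ and large $r$. As $\tau\le n/2$,
the integral $\int_0^{t_1}\!\int e^r|E|^2$ diverges for every $t_1>0$.
By Lemma 5.1, $e^rS(t_1)$ is not integrable. \qed
\bigskip

The positive rate in (\ref{slow}) is needed for our use of Lemma 5.2. We
do not know whether Theorem 1.2 has a counterpart when $v\to0$ with no
rate.

\appendix
\section{Comparison with Wang's mass aspect}

\noindent Let $v^\top$ be the restriction of $v$ to
$N_r=\{r\}\times N$, let $\theta=\tr v^\top$, and let $v^\perp$ be the
restriction of the one-form $v(\partial_r,\cdot)$. The linearized mean
curvature and scalar curvature of $N_r$ are
\begin{align*}
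\dot H&=\tfrac12\theta'-\dv_{N_r}v^\perp
-\tfrac{n-1}{2}\beta\,v(\partial_r,\partial_r)\ ,\\
\dot R&=\dv_{N_r}\dv_{N_r}v^\top-\Delta_{N_r}\theta
-(n-2)kf^{-2}\theta\ .
\end{align*}
Integration by parts on $N_r$ gives, for any function $V$,
\begin{equation}
\fm_V[v]=\int_{N_r}\big(-2V\dot H+(V'-\beta V)\theta\big)\ .
\label{flux}
\end{equation}
The linearized Gauss equation gives
\[
\hat\sigma:=-\tfrac{2}{n-2}f^n({\cal G}v)(\partial_r,\partial_r)
=f^n\Big(-2\beta\dot H+\frac{\dot R}{n-2}\Big)\ .
\]
Now $f'^2-f^2=k$, and on the unit sphere $\int y^i\dot R=0$. It follows
that
\[
\int_N\hat\sigma\,d\mu_h=\fm_{V_0}[v]\ ,\qquad
\int_Ny^i\hat\sigma\,d\mu_h=\beta\,\fm_{V_i}[v]\ .
\]
So if an admissible metric has a mass aspect, then
$m_{V_0}=\langle\sigma,1\rangle$ and $m_{V_i}=\langle\sigma,y^i\rangle$.

For the metrics of \cite{Wang,BW} with mass aspect tensor $\kappa$, the
tensor $v$ is tangential and equals $\frac1nf^{2-n}\kappa$ to leading
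order. Then $\hat\sigma\to\tr_h\kappa$, which is Wang's mass aspect.
Thus Theorems 1.1 and 1.5 contain the corresponding results of
\cite{BW}.

\section{Ricci-DeTurck flow}

\noindent For rough initial data we use the flow
\begin{equation}
\partial_tg=-2E+\pounds_Wg\ . \label{RDT}
\end{equation}
The mass is then defined through (\ref{weak}), and $\sigma$, $\varsigma$
through ${\cal G}v$ and $Lv$. These definitions require no derivatives
of $g$.

\head{Theorem B.1.} {\sl There is an $\epsilon_n>0$ with the following
property. Let $g(t)$ solve (\ref{RDT}) smoothly on $\Omega\times(0,T]$,
with $|v|\le\epsilon_n$ and $g(t)\to g(0)$ in $L^2_{\rm loc}$ as
$t\to0$. Suppose that $\int_{A_\rho}e^r|v|^2d\mu_b\to0$ at $t=0$. Then
this holds for all $t$. Each mass that exists at $t=0$ exists for all
$t$ and obeys (\ref{law}). If $n\ge3$ and $\sigma$, $\varsigma$ exist at
$t=0$, they evolve as in Theorem 1.5.}

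\head{Proof.} Test (\ref{DT}) against $\omega v$, with $\omega$ as in
section 3. The coefficient of $|Dv|^2$ in the error term of (\ref{DT})
depends only on $n$, and $|d\omega|^2\le C\omega(\omega+\iota w_\rho)$.
So for small $\epsilon_n$,
\[
\frac{d}{dt}\int\omega|v|^2d\mu_b+\int\omega|Dv|^2d\mu_b
\le C\int\omega|v|^2d\mu_b+Ce^{-\rho}\ .
\]
After increasing $r_0$, it follows that
$\sup_t\||v|^2\|_\rho+\int_0^T\|Q\|_\rho\,dt\to0$. By (\ref{DT}),
$\partial_tv\equiv Pv=-2{\cal E}v+\pounds_Yb$. This is (\ref{linflow}),
so Proposition 4.1 and Lemma 4.2 apply as in section 4. \qed
\bigskip

Let $g_0$ be a continuous metric on the union of $\Omega$ and a compact
set, with $|g_0-b|=o(e^{-nr/2})$. It is uniformly as close as we like to
a smooth complete metric that equals $b$ far out. By Simon's theorem
\cite[Theorem 5.2]{Simon}, a continuous metric close to a complete
background with all curvature derivatives bounded has a short-time
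Ricci-DeTurck flow, which stays close to the background and attains its
initial value locally uniformly. After the rescaling that normalizes
this flow, Theorem B.1 applies to it.

\begin{thebibliography}{99}

\bibitem{Bahuaud} E Bahuaud, {\it Ricci flow of conformally compact
metrics}, Ann Inst H Poincar\'e Anal Non Lin\'eaire 28 (2011) 813--835.

\bibitem{BMW} E Bahuaud, R Mazzeo, and E Woolgar, {\it Renormalized
volume and the evolution of APEs}, arXiv:1307.4788; {\it Ricci flow and
volume renormalizability}, arXiv:1607.08558.

\bibitem{BW} T Balehowsky and E Woolgar, {\it The Ricci flow of
asymptotically hyperbolic mass and applications}, arXiv:1110.0765.

\bibitem{Bartnik} R Bartnik, {\it The mass of an asymptotically flat
manifold}, Comm Pure Appl Math 39 (1986) 661--693.

\bibitem{BG} P Burkhardt-Guim, {\it ADM mass for $C^0$ metrics and
distortion under Ricci-DeTurck flow}, arXiv:2208.14550.

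\bibitem{CH} PT Chru\'sciel and M Herzlich, {\it The mass of
asymptotically hyperbolic Riemannian manifolds}, Pacific J Math 212
(2003) 231--264.

\bibitem{DM} X Dai and L Ma, {\it Mass under the Ricci flow}, Commun
Math Phys 274 (2007) 65--80.

\bibitem{DX} H Donnelly and F Xavier, {\it On the differential form
spectrum of negatively curved Riemannian manifolds}, Amer J Math 106
(1984) 169--185.

\bibitem{GS} R Gicquaud and A Sakovich, {\it A definition of the mass
aspect function for weakly regular asymptotically hyperbolic manifolds},
arXiv:2502.00125.

\bibitem{Herzlich} M Herzlich, {\it Computing asymptotic invariants with
the Ricci tensor on asymptotically flat and hyperbolic manifolds},
arXiv:1503.00508.

\bibitem{K1} B Kotschwar, {\it Short-time persistence of bounded
curvature under the Ricci flow}, arXiv:1507.08246.

\bibitem{K2} B Kotschwar, {\it An energy approach to uniqueness for
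higher-order geometric flows}, J Geom Anal 26 (2016) 3344--3368.

\bibitem{Lee} JM Lee, {\it Fredholm operators and Einstein metrics on
conformally compact manifolds}, Mem Amer Math Soc 183 (2006), no 864.

\bibitem{YuLi} Yu Li, {\it Ricci flow on asymptotically Euclidean
manifolds}, arXiv:1603.05336.

\bibitem{YqLi} Yuqiao Li, {\it Mass of $C^0$-asymptotically hyperbolic
spaces via the normalized Ricci-DeTurck flow}, arXiv:2512.18578.

\bibitem{OW} TA Oliynyk and E Woolgar, {\it Rotationally symmetric Ricci
flow on asymptotically flat manifolds}, Commun Anal Geom 15 (2007)
535--568.

\bibitem{Shi} W-X Shi, {\it Deforming the metric on complete Riemannian
manifolds}, J Diff Geom 30 (1989) 223--301.

\bibitem{Simon} M Simon, {\it Deformation of $C^0$ Riemannian metrics in
the direction of their Ricci curvature}, Commun Anal Geom 10 (2002)
1033--1074.

\bibitem{Wang} X Wang, {\it The mass of asymptotically hyperbolic
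manifolds}, J Diff Geom 57 (2001) 273--299.

\end{thebibliography}
\end{document}
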